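# A stratification of the stack of all reduced curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozlee, Guevara and Smyth stratified the stack of curves equipped with a normalization, in characteristic zero, by fiber bundles over moduli of smooth pointed curves. We show that such bundles stratify the stack $\mathcal U_{g,n}$ of all reduced connected curves itself, and we determine the characteristics in which this holds. The bundles are defined over $\mathbb Z$. Each is immersed in $\mathcal U_{g,n}$ away from a finite set of primes, which we compute exactly. All of them are immersed in characteristic $p$ if and only if $p>3g$. After refinement by one integer invariant, they stratify $\mathcal U_{g,n}$ whenever $p>2g+1$. For $p\le 2g+1$ no stratification of this kind exists.

## 1. Introduction

A stable curve can be rebuilt from its pointed normalization and its dual graph. For this reason each stratum of $\overline{\mathcal M}_{g,n}$ is a finite quotient of a product of moduli stacks of smooth curves. This paper gives an analogous description of the following much larger stack.

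**Definition 1.1.** Let $\mathcal U_{g,n}$ be the stack of flat, proper, finitely presented families $C\to T$ of geometrically connected, geometrically reduced curves of arithmetic genus $g$, with $n$ arbitrary sections $p_1,\dots,p_n$. We write $\mathcal U_g$ when $n=0$.

Bozlee, Guevara and Smyth [BGS] raise the problem of stratifying $\mathcal U_{g,n}$. They set it aside because it appears to require the deformation theory of arbitrary singularities, and they stratify an auxiliary stack instead.

**Definition 1.2** ([BGS]). An **equinormalized curve** over $T$ is a $T$-morphism $\nu:\tilde C\to C$, with $C\in\mathcal U_g(T)$ and $\tilde C$ smooth and proper over $T$, which is the normalization on every geometric fiber. These form a stack $\mathscr E_g$. Adding $n$ sections of $\tilde C$ gives $\mathscr E_{g,n}$.

The strata of [BGS] are indexed by *combinatorial types* $\Gamma$. A type is a bipartite graph whose vertices are the components and the singular points, and whose edges are the branches. It records genera, markings, and the order of vanishing $c(b)$ of the conductor on each branch $b$. The main theorem of [BGS] says that, over $\mathbb Q$, the stratum of $\mathscr E_{g,n}$ of type $\Gamma$ is a fiber bundle over a finite quotient $\mathcal M_\Gamma$ of a product of moduli stacks of smooth pointed curves.

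Such a statement does not formally descend to $\mathcal U_{g,n}$, even in characteristic zero.

**Example 1.3** ([Ko]). Let $\partial=t^{-1}d/dt$. The maps $f\mapsto f$ and $f\mapsto f+\epsilon\,\partial f$ from $k[t^2,t^3][\epsilon]$ to $k[t][\epsilon]$ are non-isomorphic normalizations of the constant family of cusps. Thus $\mathscr E_g\to\mathcal U_g$ is ramified.

We now state our results. As in [BGS], a *stratification* is a decomposition into disjoint locally closed substacks, with no condition on closures.

**Theorem I** (see Theorems 4.4 and 4.5). *For each type $\Gamma$ there is an algebraic stack $\mathscr E_\Gamma$ over $\mathbb Z$ which is an étale fiber bundle over $\mathcal M_\Gamma$, with an explicit quasi-projective fiber $F_\Gamma$. It maps by a finite universal homeomorphism onto a locally closed substack of $\mathcal U_{g,n}$ whose points are the curves of type $\Gamma$.*

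Over $\mathbb Q$, when no marking is a singular point, $\mathscr E_\Gamma$ is the stratum of [BGS].

For a singular point $s$, let $\delta'(s)$ be the colength of the conductor in its local ring. This number is determined by $\Gamma$. For a branch $b$ at $s$, put
$$
r(b)=\begin{cases}1&\text{if $s$ is an unmarked ordinary cusp,}\\ \max\{0,\ \min(\delta'(s),\lfloor c(b)/2\rfloor)-1\}&\text{otherwise,}\end{cases}
$$
and set
$$
N_\Gamma=\prod_b c(b)\,(c(b)+1)\cdots(c(b)+r(b)).
$$

**Theorem II** (see Theorem 5.3 and Corollary 5.4). *The map $\mathscr E_\Gamma\to\mathcal U_{g,n}$ is an immersion over $\mathbb Z[1/N_\Gamma]$, and it is ramified in every characteristic dividing $N_\Gamma$. In particular, the bundles $\mathscr E_\Gamma$ stratify $\mathcal U_{g,n}$ over $\mathbb Q$, and they stratify it over $\mathbb F_p$ if and only if $p>3g$.*

With finer strata the range of characteristics improves, and we find its exact limit.

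**Theorem III** (see Theorems 6.1 and 6.2). *Over $\mathbb Z[1/(2g+1)!]$, the stack $\mathcal U_{g,n}$ is stratified by étale fiber bundles $\mathscr E_{\Gamma,\rho}\to\mathcal M_\Gamma$, indexed by a type and an integer. Their fibers are explicit locally closed subschemes of $F_\Gamma$. If $p\le 2g+1$, no stratification of $\mathcal U_{g,n}\otimes\mathbb F_p$ refining the decomposition by type consists of fiber bundles over the corresponding stacks $\mathcal M_\Gamma$.*

Finally, it is suggested in [BGS] that over $\mathbb F_p$ the strata of $\mathscr E_{g,n}$ might be fppf bundles over $\mathcal M_\Gamma$. This holds once the base is corrected.

**Theorem IV** (see Theorem 7.1 and Example 7.2). *For every prime $p$, the stack $\mathscr E_{g,n}\otimes\mathbb F_p$ is stratified by type into fppf fiber bundles over partial Frobenius twists of the stacks $\mathcal M_\Gamma$. The twist is trivial for $p>2g$, and it cannot be omitted in general.*

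### 1.1. Strategy

In [BGS] the branch points are recovered from the conductor divisor, a step that fails in positive characteristic. In Section 4 we make them part of the data. The bundle structure then holds over $\mathbb Z$, and the map to $\mathcal U_{g,n}$ is finite and radicial over an open substack. Whether it is an immersion becomes a first order question.

Section 5 answers that question. Tangent vectors to the fibers are vector fields along the branches, possibly with poles. Residue duality and integration by parts show that a branch $b$ at an unmarked point contributes one tangent direction for each multiple of $p$ in an interval $[c(b),c(b)+e(b)]$. We then find which primes occur as the singularity varies within its type, using singularities constructed in Section 3.

Section 6 shows that fixing the semigroups of the branches removes these directions when $p>2g+1$. Section 7 treats $\mathscr E_{g,n}$, and Section 8 gives examples.

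### 1.2. Relation to other work

Types, and the bundles over $\mathbb Q$, are due to [BGS], and Theorem 4.5 follows their argument. The fibers are built from Ishii's territories [Is]. She also stratified unibranch territories by semigroup.

The algebraicity of $\mathscr E_g$, left open in [BGS], is known and is not claimed here. It follows from Kollár's work on simultaneous normalization [Ko], and also from the recent work of Dai, Halpern-Leistner, Sun, Tang and Veliz [DHSTV]. Proposition 2.3 is a form of the theorem of Teissier and Raynaud, with the standard proof; see [Te, CL, Ko].

Van der Wyck [vdW] studied normalizations of a singularity of fixed isomorphism class. Campillo, Greuel and Lossen [CGL] compared equisingular deformations of the parametrization and of the equation for *plane* singularities in any characteristic. Theorem II makes a comparison of this kind for arbitrary singularities. Its characteristic zero case is related to Seidenberg's theorem that derivations extend to the normalization [Sei].

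The bound $2g+1$ and the curve $y^2=x^p$ are familiar from Tate's theorem on genus change [Ta]. The subalgebras in Lemma 3.3 extend the square-zero ones that form Bozlee's spine of a territory [Bo].

## 2. Equinormalized curves and weak immersions

Throughout, $k$ is an algebraically closed field, and $\mathcal M_{h,m}$ is the stack of smooth connected curves of genus $h$ with $m$ distinct points, with no stability condition. A morphism is an étale (or fppf) **fiber bundle** with fiber a scheme $F$ if its pullback to any scheme $T$ is étale (or fppf) locally on $T$ isomorphic to $T\times F$. Fiber bundles are therefore representable.

### 2.1. Known results

The stack $\mathcal U_{g,n}$ is algebraic, quasi-separated and locally of finite type over $\mathbb Z$ [Ha]. For an equinormalized curve, $\mathcal O_C\to\nu_*\mathcal O_{\tilde C}$ is injective on fibers, hence injective with flat cokernel. So Definition 1.2 agrees with the one in [BGS]. The rank $\delta$ of the cokernel defines open and closed substacks $\mathscr E_g^\delta$.

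We use the following facts, all valid over $\mathbb Z$.

**(F0)** The morphism $\mathscr E_g\to\mathcal U_g$ is representable by algebraic spaces [Ko, Theorem 1], and $\mathscr E^\delta_g$ is an algebraic stack of finite type. The latter follows from [DHSTV, Theorem 2.3], since $\tilde C$ has at most $\delta+1$ components, each of genus at most $g$.

**(F1)** The stack $\mathscr E_g^\delta$ has a finite stratification by substacks $\mathscr E_g^{\delta,c}$. On each of them the conductor defines subschemes $Z\subset\tilde C$ and $W\subset C$, finite locally free of degrees $c$ and $c-\delta$ and compatible with base change [BGS, Propositions 5.5 and 5.10].

**(F2)** An object of $\mathscr E_g^{\delta,c}(T)$ is equivalent to the following data: a smooth proper curve $\tilde C/T$, a relative divisor $Z$ of degree $c$, and a subalgebra $\mathcal O_W\subset\mathcal O_Z$ with locally free quotient of rank $\delta$. One requires, on geometric fibers, that $\mathcal O_W$ contain no nonzero ideal of $\mathcal O_Z$, and that the pushout $C=\tilde C\sqcup_ZW$ be connected of genus $g$ [BGS, Theorems 4.5 and 5.9].

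**(F3)** Let $A=\prod_j\mathbb Z[t_j]/(t_j^{c_j})$ and $c=\sum c_j$. The corank $\delta$ subalgebras of $A$ which fiberwise contain no nonzero ideal are represented by a locally closed subscheme $\mathrm{Ter}^{\delta,c}_A$ of a Grassmannian. The *gluing datum* of a subalgebra records which of the points $t_j=0$ are identified, and the $\delta$-invariants of the resulting singularities. It is locally constant on $\mathrm{Ter}^{\delta,c}_A$ [BGS, Theorem 2.19 and Corollary 3.13].

### 2.2. Weak immersions

**Definition 2.1.** A morphism of locally noetherian algebraic stacks is a **weak immersion** if it is a finite radicial morphism followed by an open immersion.

**Lemma 2.2.** *Weak immersions are stable under base change and composition. A weak immersion is a finite universal homeomorphism onto a locally closed substack. It is an immersion if and only if its geometric fibers have zero tangent spaces.*

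*Proof.* Base change is clear. Suppose $X\to Y$ is finite radicial over an open $Y'\subset Y$, and $Y\to V$ is finite radicial over an open $V'\subset V$. Remove from $V'$ the closed image of $Y-Y'$. The preimage of what remains is $Y'$, so the composite is a weak immersion.

For the second claim, take the scheme-theoretic image in the open substack. For the third, a finite radicial morphism is a closed immersion exactly when it is unramified [St, Tag 04XV]. ∎

**Proposition 2.3.** *The curves of total $\delta$-invariant at most $\delta$ form an open substack $\mathcal U_g^{\le\delta}$, and $\mathscr E^\delta_g\to\mathcal U_g^{\le\delta}$ is finite and radicial.*

*Proof.* Let $C$ be a family over a discrete valuation ring $V$. After extending $V$, we may assume that $V$ is complete with algebraically closed residue field, and that the generic fiber $C_\eta$ has smooth normalization.

The normalization $X\to C$ is finite, and it is an isomorphism over the smooth locus of $C/V$. Since $X$ is normal and flat over $V$, its special fiber $X_0$ is pure of dimension one with no embedded points. Hence $X_0$ is reduced and is a partial normalization of $C_0$. Constancy of Euler characteristics gives
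$$
\delta(C_0)=\delta(C_\eta)+\delta(X_0).\tag{1}
$$

The locus $\mathcal U_g^{\le\delta}$ is locally constructible by (F0) and Chevalley's theorem. It is stable under generization by (1), so it is open.

If $\delta(C_\eta)=\delta$ and $\delta(C_0)\le\delta$, then (1) shows that $X_0$ is smooth, so $X\to C$ is an equinormalized curve. Moreover, any equinormalized curve over a discrete valuation ring has normal source, and so is the normalization of its target. The valuative criterion now shows that $\mathscr E_g^\delta\to\mathcal U_g^{\le\delta}$ is proper. Its geometric fibers have at most one point, by uniqueness of normalization. It is therefore finite and radicial. ∎

## 3. Combinatorial types

**Definition 3.1.** The **type** $\Gamma$ of $(C,p_1,\dots,p_n)\in\mathcal U_{g,n}(k)$ consists of:

1. the set $S$ of singular points and the set $K$ of components of $\tilde C$;
2. the set $B=\nu^{-1}(S)$ of branches, with its maps to $S$ and $K$;
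3. the set $D$ of marked smooth points, with its map to $K$;
4. the marking function $\mu:\{1,\dots,n\}\to D\sqcup S$;
5. the conductances $c(b)\geq1$ for $b\in B$;
6. the genera $g(v)$ for $v\in K$, and $g(s)=\delta(s)-\#B_s+1$ for $s\in S$, where $B_s$ is the set of branches at $s$.

We consider only types that occur over some $k$.

This differs from [BGS] only in that a marking at a singular point does not select a branch. The graph is connected, and $g$ is the sum of its first Betti number and the genera of all its vertices. Hence $g(s)\le g$. Also
$$
\delta'(s)=\sum_{b\in B_s}c(b)-\delta(s).
$$
An ordinary cusp is a singular point with one branch, of conductance $2$.

Let $R\subset\prod_{b\in B_s}k[[t_b]]$ be the complete local ring at $s$. We regard a series in $t_b$ as an element of the product which is zero on the other branches. Put
$$
A_s=\prod_{b\in B_s}k[t_b]/(t_b^{c(b)}),\qquad B_s'=\{b\in B_s: c(b)\ge2\}.
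$$
Every nonzero ideal of $A_s$ contains some $t_b^{c(b)-1}$. So the rings $R$ with the invariants of $s$ correspond to the local subalgebras $\bar R\subset A_s$ of dimension $\delta'(s)$ that contain no $t_b^{c(b)-1}$.

**Lemma 3.2.** *If $B_s'\neq\emptyset$, then $2\delta'(s)\le\sum_{b\in B'_s}c(b)$, and $c(b)\le 2g(s)$ for every $b\in B_s'$.*

*Proof.* The maximal ideal of $\bar R$ vanishes on the branches of conductance one. So $\bar R$ embeds in $A'=\prod_{b\in B'_s}k[t_b]/(t_b^{c(b)})$, and its image contains no $t_b^{c(b)-1}$.

Since $k$ is infinite, some linear form $\lambda$ on $A'$ vanishes on $\bar R$ and on none of the $t_b^{c(b)-1}$. The pairing $\lambda(xy)$ is nondegenerate, because its radical is an ideal contained in $\ker\lambda$. The subspace $\bar R$ is isotropic, which gives the first inequality. It follows that
$$
g(s)=1+\sum_{b\in B'_s}(c(b)-1)-\delta'(s)\ \ge\ 1+\sum_{b\in B'_s}\Big(\frac{c(b)}2-1\Big).
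$$
All terms of the last sum are nonnegative, which gives the second inequality. ∎

**Lemma 3.3.** *Let $b$ be a branch at a singular vertex $s$ of a type. Over every algebraically closed field there is a singularity with the invariants of $s$ whose ring $R$ contains $t_b^j$ for $c(b)-r(b)-1\le j\le c(b)-2$.*

*Proof.* If $B'_s=\emptyset$, or if $s$ is an ordinary cusp, take $\bar R=k$.

Otherwise, let $\lambda$ be the sum over $a\in B'_s$ of the coefficients of $t_a^{c(a)-1}$. Let $I\subset A_s$ be the ideal generated by the elements $t_a^{\lceil c(a)/2\rceil}$ for $a\in B_s'$, so that $I^2=0$. Pair off the branches in $B'_s$ of odd conductance, leaving at most one unpaired. For each pair $\{a,a'\}$ put
$$
y=t_a^{(c(a)-1)/2}+\sqrt{-1}\;t_{a'}^{(c(a')-1)/2}.
$$
Then $\lambda(y)=0$, $yI=0$ and $y^2\in I\cap\ker\lambda$. The product of the elements $y$ from two different pairs is zero.

List a basis of $I\cap\ker\lambda$, followed by the elements $y$. The list has length
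$$
\Big\lfloor\tfrac12\sum_{a\in B'_s}c(a)\Big\rfloor-1,
$$
which is at least $\delta'(s)-1$ by Lemma 3.2. If $r(b)>0$, then $r(b)+1\le\lfloor c(b)/2\rfloor$. So the $r(b)$ required monomials lie in $I\cap\ker\lambda$, and we list them first.

Let $\bar R$ be the span of $1$ and the first $\delta'(s)-1\ge r(b)$ elements of the list. It is a local subalgebra of dimension $\delta'(s)$. Its maximal ideal lies in $\ker\lambda$, so it contains no $t_a^{c(a)-1}$ with $c(a)\ge2$. If $c(a)=1$, then $t_a^{0}$ is a nontrivial idempotent, so it does not lie in $\bar R$ either. ∎

## 4. Stratification by combinatorial type

Fix a type $\Gamma$. Put $\delta=\sum_s\delta(s)$ and $c=\sum_bc(b)$, and let $m_a$ be the number of branches of conductance $a$.

### 4.1. Construction of $\mathscr E_\Gamma$

**Definition 4.1.** An object of $\mathscr E_\Gamma(T)$ consists of a curve $\nu:\tilde C\to C$ in $\mathscr E_g^{\delta,c}(T)$, pairwise disjoint divisors $Q_a\subset\tilde C$ which are étale of degree $m_a$ over $T$, and sections $p_1,\dots,p_n$ of $C$. We require that:

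1. $Z=\sum_a aQ_a$;
2. $p_i$ factors through $W$ if $\mu(i)\in S$;
3. $p_i=p_j$ if $\mu(i)=\mu(j)\in D$;
4. every geometric fiber has type $\Gamma$.

Over $\mathbb Q$, when $\mu$ takes values in $D$, this is the stratum of [BGS], by [BGS, Theorem 6.2].

**Lemma 4.2.** *For a smooth proper curve $\tilde C/T$, let $\mathcal Q\subset\prod_a\mathrm{Hilb}^{m_a}_{\tilde C/T}$ be the open locus where $\sum_aQ_a$ is étale. Then $(Q_a)\mapsto\sum_a aQ_a$ is a weak immersion $\mathcal Q\to\mathrm{Hilb}^c_{\tilde C/T}$.*

*Proof.* On the whole product the map is proper with finite fibers, hence finite. A geometric point lies in $\mathcal Q$ exactly when its image divisor has $\sum m_a$ distinct points. So $\mathcal Q$ is the preimage of an open set, namely the complement of the image of the complement of $\mathcal Q$. On geometric points of $\mathcal Q$ we recover $Q_a$ as the set of points of multiplicity $a$, so the map is radicial. ∎

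**Lemma 4.3.** *Let $\nu\in\mathscr E_g^{\delta,c}(T)$ have $Z=\sum c_jq_j$ for disjoint sections $q_j$. Let $p_1,\dots,p_n$ be sections of $C$, each of which factors through $W$ or avoids $W$. Suppose that any two which avoid $W$ are equal or disjoint. Then the type of the fibers, with branches numbered by $j$, is locally constant on $T$.*

*Proof.* Zariski locally on $T$, choose generators of the conormal bundles of the $q_j$ and lift them to $\mathcal O_Z$. This gives
$$
\mathcal O_Z\cong\prod_j\mathcal O_T[t_j]/(t_j^{c_j}).\tag{2}
$$
By (F3) we may assume that the gluing datum is constant. Then $W$ is a disjoint union of open and closed pieces, one for each singular point, and a section of $W$ stays locally in one piece.

The components of the fibers of $\tilde C$ form a finite étale cover of $T$, on which the genus is locally constant. The $q_j$ and the remaining $p_i$ give sections of this cover, and two such sections agree on an open and closed set. ∎

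**Theorem 4.4.** *The stack $\mathscr E_\Gamma$ is algebraic, and $\mathscr E_\Gamma\to\mathcal U_{g,n}$ is a weak immersion whose image is the set of curves of type $\Gamma$. These images form a locally finite partition of $\mathcal U_{g,n}$.*

*Proof.* Let $\mathcal X$ be the stack of pairs $(\nu,(Q_a))$ satisfying condition 1. Each arrow in
$$
\mathcal X\to\mathscr E_g^{\delta,c}\to\mathscr E_g^\delta\to\mathcal U_g
$$
is a weak immersion, by Lemma 4.2, (F1) and Proposition 2.3 respectively. So $\mathcal X\times_{\mathcal U_g}\mathcal U_{g,n}\to\mathcal U_{g,n}$ is one too.

On this fiber product impose the closed conditions 2 and 3. Impose also the open conditions that the $p_i$ with $\mu(i)\in D$ avoid $W$, and that two of them are disjoint when their values of $\mu$ differ. The $Q_a$ split into sections étale locally, so Lemma 4.3 shows that condition 4 is open and closed on the resulting substack. This proves the first sentence.

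Each open substack $\mathcal U_g^{\le\delta}$ meets only finitely many types, which gives local finiteness. ∎

### 4.2. The bundle structure

Let $m(v)$ be the number of elements of $B\sqcup D$ lying on the component $v$. Set
$$
\mathcal M_\Gamma^{\rm lab}=\prod_{v\in K}\mathcal M_{g(v),m(v)},\qquad\mathcal M_\Gamma=[\mathcal M^{\rm lab}_\Gamma/\mathrm{Aut}(\Gamma)].
$$
Let $A=\prod_{b\in B}\mathbb Z[t_b]/(t_b^{c(b)})$, and let $\mathrm{Ter}_\Gamma\subset\mathrm{Ter}^{\delta,c}_A$ be the open and closed subscheme with the gluing datum of $\Gamma$. The spectrum of its universal subalgebra is a disjoint union $\bigsqcup_{s\in S}W_s$ of finite flat $\mathrm{Ter}_\Gamma$-schemes.

Define $F_\Gamma$ to be the fiber product over $\mathrm{Ter}_\Gamma$ of the $W_{\mu(i)}$, for those $i$ with $\mu(i)\in S$. In particular $F_\Gamma=\mathrm{Ter}_\Gamma$ when no singular point is marked.

**Theorem 4.5.** *Taking the pointed normalization defines an étale fiber bundle $\mathscr E_\Gamma\to\mathcal M_\Gamma$ over $\mathbb Z$, with fiber $F_\Gamma$.*

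*Proof.* A *labeling* of an object of $\mathscr E_\Gamma(T)$ is a splitting of $\bigcup Q_a$ into sections $(q_b)_{b\in B}$ such that, on each geometric fiber, $b\mapsto q_b$ extends to an isomorphism of types. The extension is unique, because $\Gamma$ is connected and every point of $D$ is marked. By Lemma 4.3, labelings form an $\mathrm{Aut}(\Gamma)$-torsor $\mathscr E_\Gamma^{\rm lab}\to\mathscr E_\Gamma$.

A labeling names the components of $\tilde C$, and the markings that avoid $W$ lift uniquely to $\tilde C$. We obtain an equivariant map $\mathscr E^{\rm lab}_\Gamma\to\mathcal M_\Gamma^{\rm lab}$. It descends to a map $\mathscr E_\Gamma\to\mathcal M_\Gamma$, of which it is the pullback along an étale cover.

Given $T\to\mathcal M_\Gamma^{\rm lab}$, put $Z=\sum c(b)q_b$. By (F2), a lift to $\mathscr E_\Gamma^{\rm lab}$ consists of a subalgebra $\mathcal O_W\subset\mathcal O_Z$ as in (F2) with the gluing datum of $\Gamma$, together with sections of the prescribed pieces of $W$. The pushout is automatically connected of genus $g$, because $\Gamma$ is. Wherever (2) holds, this functor is $T\times F_\Gamma$. ∎

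Theorem I follows from Theorems 4.4 and 4.5 and Lemma 2.2.

## 5. Ramification over the stack of all curves

### 5.1. Tangent spaces to the fibers

Fix $x\in\mathscr E_\Gamma(k)$, and let $\Theta_x$ be the tangent space at $x$ to the fiber of $\mathscr E_\Gamma\to\mathcal U_{g,n}$.

In this section and the next, when a branch $b$ at a point $s$ is fixed, we write $t=t_b$ and $c=c(b)$. Let $(R,\mathfrak m)$ be the complete local ring at $s$, and let $R_b$ be its image in $k[[t]]$. With our convention of extending by zero, $t^ck[[t]]\subset R$, and no series in $t$ of order $c-1$ lies in $R$.

Let $V_b$ be the space of vector fields $\partial=h\,d/dt$, with $h\in k((t))$, such that:

- **(a)** $\partial(R_b)\subset k[[t]]$;
- **(b)** $\partial(t^ck[[t]])\subset R$;
- **(c)** $\partial(t^ck[[t]])\subset\mathfrak m$ if $s$ is marked.

It contains $V_b^0=tk[[t]]\,d/dt$.

**Lemma 5.1.** *We have $\Theta_x\cong\bigoplus_{b\in B}V_b/V_b^0$.*

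*Proof.* An element of $\Theta_x$ is a deformation $(\tilde C',(q_b'))$ of $(\tilde C,B)$ over $k[\epsilon]$, with a lift $\nu':\tilde C'\to C[\epsilon]$ of $\nu$, satisfying Definition 4.1 for the constant markings. The map $\nu'$ trivializes $\tilde C'$ away from $B$, and it is determined by this trivialization.

Near $b$, choose a trivialization of the smooth curve $\tilde C'$ in which $q'_b$ is constant. The two trivializations differ by a rational vector field $\partial_b$, so that
$$
\nu'^\sharp(f)=f+\epsilon\,\partial_bf.
$$
Another choice changes $\partial_b$ by a vector field vanishing at $b$. By gluing, the deformations of $(\tilde C,B)$ trivialized away from $B$ correspond to arbitrary tuples of classes of $\partial_b$ modulo $V_b^0$.

The remaining conditions can be checked on complete local rings. The trivialization extends to a morphism $\nu'$ exactly when (a) holds for all $b$. By (F2), the resulting curve lies in the required stratum, with conductor divisor $\sum c(b)q'_b$, exactly when the ideal of this divisor lies in $\mathcal O_{C[\epsilon]}$. An element $u\in t^ck[[t]]$ is the image of $u-\epsilon\,\partial_bu$, so this is condition (b). Finally, the constant section at $s$ kills all the elements $u-\epsilon\,\partial_bu$ exactly when (c) holds. ∎

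We compute $V_b$ by Rosenlicht duality [Ser, Chapter IV]. Let $\omega$ be the annihilator of $R$ under the pairing $\sum_{a\in B_s}\mathrm{Res}_a(f\eta)$ between meromorphic functions and forms. Then $R$ is the annihilator of $\omega$. So if $\omega_b$ is the image of $\omega$ in $k((t))\,dt$, we have for $u\in k((t))$
$$
u\in R\iff\mathrm{Res}(u\eta)=0\ \text{ for all }\eta\in\omega_b.\tag{3}
$$
It follows that the largest pole order in $\omega_b$ is exactly $c$. Choose $\eta_0\in\omega_b$ with this pole order, and put $\Lambda=\{\eta/\eta_0:\eta\in\omega_b\}$. Then $R_b\subset\Lambda\subset k[[t]]$. Writing $w'=dw/dt$, define
$$
e(b)=\min\{\mathrm{ord}(w'):w\in\Lambda\}.
$$
This is finite, and the quotient rule shows that it does not depend on $\eta_0$. If $s$ is Gorenstein, then $\Lambda=R_b$, and $e(b)$ is the order of vanishing of $d\nu$ at $b$.

**Theorem 5.2.** *Condition (b) implies condition (a). If $h\,d/dt$ satisfies (b) and $\mathrm{ord}(h)=-r\le0$, then $r\le e(b)$ and $c+r=0$ in $k$. If $s$ is unmarked, then*
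$$
\dim V_b/V_b^0=\#\{\,j\in\mathbb Z: c\le j\le c+e(b),\ \ j=0\text{ in }k\,\}.
$$

*Proof.* Let $\varphi=\eta_0(\partial)\in k((t))$, so that $\mathrm{ord}(\varphi)=\mathrm{ord}(h)-c$. For $u\in t^ck[[t]]$ and $w\in\Lambda$, integration by parts gives
$$
\mathrm{Res}\big((\partial u)\,w\eta_0\big)=\mathrm{Res}(w\varphi\,du)=-\mathrm{Res}\big(u\,(w\varphi)'\,dt\big).
$$
By (3), condition (b) therefore says that $(w\varphi)'\in t^{-c}k[[t]]$ for all $w\in\Lambda$. Take $w=1$, and then apply the Leibniz rule. This shows that (b) is equivalent to the two conditions
$$
\varphi'\in t^{-c}k[[t]],\qquad\varphi\in t^{-c-e(b)}k[[t]].\tag{4}
$$

The second condition says that $\mathrm{ord}(h)\ge-e(b)$. Hence $\partial(\Lambda)\subset k[[t]]$, which gives (a).

The subspace $V_b^0$ corresponds to $\varphi\in t^{1-c}k[[t]]$. Modulo this subspace, write $\varphi=\sum_{j=c}^{c+e(b)}\alpha_jt^{-j}$. The first condition in (4) then says that $j\alpha_j=0$ for every $j$. The remaining assertions follow. ∎

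### 5.2. The bad primes of a type

**Theorem 5.3.** *The map $\mathscr E_\Gamma\to\mathcal U_{g,n}$ is an immersion over $\mathbb Z[1/N_\Gamma]$. For each prime $p\mid N_\Gamma$ there is a point $x\in\mathscr E_\Gamma(\overline{\mathbb F}_p)$ with $\Theta_x\ne0$.*

*Proof.* For the first assertion, suppose $\Theta_x\neq0$. By Theorem 4.4 and Lemma 2.2, it suffices to show that the characteristic of $k$ is a prime dividing $N_\Gamma$.

Choose $b$ with $V_b\ne V_b^0$. By Theorem 5.2, $k$ has characteristic $p>0$, and $p\mid c+r$ for some $0\le r\le e(b)$. Take the least such $r$, so that $r<p$. We show that $r\le r(b)$, and we may assume $r\ge1$.

Every $w\in\Lambda$ has $\mathrm{ord}(w')\ge r$. Since $1,\dots,r$ are invertible in $k$, we get $\Lambda\subset k+t^{r+1}k[[t]]$. Equivalently,
$$
\omega_b\subset k\eta_0+t^{r+1-c}k[[t]]\,dt.
$$
By (3), $R$ contains every $u\in t^{c-r-1}k[[t]]$ with $\mathrm{Res}(u\eta_0)=0$. In particular, for suitable $\beta_j\in k$ it contains
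$$
u_j=t^j-\beta_jt^{c-1},\qquad c-r-1\le j\le c-2.
$$
Hence $c-r-1\ge0$, and there are two cases.

*Case $c-r-1\ge1$.* The elements $1$ and $u_j$ are linearly independent modulo the conductor, so $r+1\le\delta'(s)$. The products $u_iu_j$ have every order from $2(c-r-1)$ to $2c-4$. None of them has order $c-1$, and $2c-4\ge c-1$ because $c\geq3$. So $2(c-r-1)\ge c$, that is, $r+1\le c/2$. Thus $r\le r(b)$.

*Case $c-r-1=0$.* Here $u_0$ is a unit of $R$ supported on $b$, so $b$ is the only branch. Also $R$ has codimension one in $k[[t]]$. So $s$ is an ordinary cusp, $r=1$ and $p=3$. Since $t^2\in\Lambda$, we have $e(b)=1$. By Theorem 5.2, any $\partial\in V_b-V_b^0$ has a simple pole, so $\partial(t^2)$ is a unit. By (c), the cusp is unmarked, and $r(b)=1$ as required.

For the second assertion, suppose $p\mid c+r$ for a branch $b$ and some $0\le r\le r(b)$. By Lemma 3.3 and Theorem 4.5, there is a point $x\in\mathscr E_\Gamma(\overline{\mathbb F}_p)$ for which $R$ contains $t^j$ for all $j\ge c-r-1$ except $j=c-1$.

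Let $\partial=t^{-r}d/dt$, so that $\partial t^j=jt^{j-r-1}$. The exponent $c-1$ occurs only for $j=c+r$, and there the coefficient vanishes. So (b) holds, and hence (a).

For (c) it suffices that $c-r-1\ge1$. If $r=0$, this holds because $p\mid c$. If $r\ge1$ and $s$ is marked, it holds because $r+1\le c/2$. Therefore $\partial\in V_b-V_b^0$. ∎

**Corollary 5.4.** *A prime $p$ divides $N_\Gamma$ for some type $\Gamma$ of $\mathcal U_{g,n}$ if and only if $p\le3g$.*

*Proof.* A branch of conductance one contributes the factor $1$. For any other branch, $r(b)\le c(b)/2$, and $c(b)\le2g$ by Lemma 3.2. So every factor of $N_\Gamma$ other than $1$ is at most $3g$.

Conversely, let $p\le3g$ and $h=\lceil p/3\rceil\le g$. If $p\le3$, take an ordinary cusp, which contributes $2\cdot3$. If $p\ge5$, take the monomial singularity with semigroup
$$
\{0\}\cup[h,2h-2]\cup[2h,\infty).
$$
It has genus $h$, conductance $2h$ and $\delta'=h$. It therefore contributes all the integers in $[2h,3h-1]$, and $p$ is one of them. Place the singularity on a curve of geometric genus $g-h$, with the markings at smooth points. ∎

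This proves Theorem II.

## 6. Refining the stratification

### 6.1. Semigroups of branches

On $\mathscr E_\Gamma^{\rm lab}$ consider the coherent sheaves
$$
M_{b,j}=\mathrm{coker}(\mathcal O_W\to\mathcal O_{jq_b}),\qquad M=\bigoplus_{b\in B}\bigoplus_{j=1}^{c(b)}M_{b,j},
$$
where the finite algebras are pushed forward to the base. The sheaf $M$ is $\mathrm{Aut}(\Gamma)$-equivariant, so it descends to $\mathscr E_\Gamma$. If $\Sigma_b\subset\mathbb N$ is the semigroup of orders of nonzero elements of $R_b$, then the fiber of $M$ has dimension
$$
\rho=\sum_{b\in B}\ \sum_{\ell\in\mathbb N-\Sigma_b}(c(b)-\ell).
$$

Let $\mathscr E_{\Gamma,\rho}\subset\mathscr E_\Gamma$ be the locally closed substack on which $M$ is locally free of rank $\rho$ [St, Tag 05P8]. In the trivializations (2), $M$ is pulled back from the analogous sheaf on $F_\Gamma$. Hence $\mathscr E_{\Gamma,\rho}\to\mathcal M_\Gamma$ is an étale fiber bundle, and its fiber is the corresponding rank stratum of $F_\Gamma$.

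**Theorem 6.1.** *The map $\mathscr E_{\Gamma,\rho}\to\mathcal U_{g,n}$ is an immersion over $\mathbb Z[1/(2g+1)!]$.*

*Proof.* The map is a weak immersion, so we examine tangent vectors to its fibers. Such a vector is an element $(\partial_b)$ of $\Theta_x$ for which $M$ is free over $k[\epsilon]$. Each summand $M_{b,j}$ is then free.

Suppose that some $\partial=\partial_b=h\,d/dt$ lies outside $V_b^0$, and write $\mathrm{ord}(h)=1-d$ with $d\ge1$. We claim that
$$
\ell\in\Sigma_b\ \text{ and }\ \ell\ne0\text{ in }k\quad\Longrightarrow\quad\ell-d\in\Sigma_b.\tag{5}
$$
If $\ell>c$, then $\partial(t^\ell)$ has order $\ell-d$, and it lies in $R$ by (b).

If $\ell\le c$, take $f\in R_b$ of order $\ell$. The image of $f+\epsilon\,\partial f$ in $k[\epsilon][t]/(t^\ell)$ is $\epsilon\,\partial f$. So $\epsilon$ kills the class of $\partial f$ in $M_{b,\ell}$. As this module is free, the class is divisible by $\epsilon$, which means that $\partial f\in R_b+t^\ell k[[t]]$. Since $\partial f$ has order $\ell-d<\ell$, the claim follows.

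By Lemma 3.2, $c\le\max(1,2g)$, so $c\ne0$ in $k$. Theorem 5.2 then rules out $d=1$.

For $d\ge2$, let $\ell$ be the least element of $\Sigma_b$ not divisible by $d$. If $c=1$, then $\ell=1$. Otherwise $1\le\ell\le c+1\le2g+1$, because $c$ and $c+1$ lie in $\Sigma_b$. In either case $\ell\ne0$ in $k$, and (5) contradicts the minimality of $\ell$. ∎

### 6.2. The obstruction in small characteristic

**Theorem 6.2.** *Let $p\le2g+1$. There is a point of $\mathcal U_{g,n}(\overline{\mathbb F}_p)$, of some type $\Gamma$, such that no locally closed substack containing it has a representable morphism to $\mathcal M_\Gamma$.*

*Proof.* Let $k=\overline{\mathbb F}_p$ and $h=\lfloor p/2\rfloor\le g$. Complete $\mathrm{Spec}\,k[t^2,t^{2h+1}]$ by a smooth point $\infty$. Let $X$ be a smooth curve of genus $g-h$ with distinct points $x_0,p_1,\dots,p_n$. Form $C$ by joining $\infty$ to $x_0$ in a node.

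Put $\partial=t^{-1}d/dt$ if $p$ is odd, and $\partial=d/dt$ if $p=2$. Both $\partial$ and $t\,d/dt$ preserve $k[t^2,t^{2h+1}]$ and vanish at $\infty$. So the Lie algebra of $\mathrm{Aut}(C,p_1,\dots,p_n)$ has dimension at least $2+a$, where
$$
a=h^0\big(X,T_X(-x_0-p_1-\dots-p_n)\big).
$$
The number $a$ depends only on $g-h$ and $n$.

The stack $\mathcal M_\Gamma$ has the étale cover $\mathcal M_{0,2}\times\mathcal M_{g-h,n+1}$, so all its stabilizers have Lie algebras of dimension $1+a$. Passing to a locally closed substack does not change stabilizers, and a representable morphism is injective on stabilizer group schemes. The result follows. ∎

Together these two theorems prove Theorem III.

## 7. Equinormalized curves in positive characteristic

In this section we work over $\mathbb F_p$ and consider $\mathscr E_{g,n}$. Markings now lie on $\tilde C$, so, as in [BGS], the marking function of a type takes values in $D\sqcup B$. The definitions of $\mathcal M_\Gamma^{\rm lab}$, $\mathcal M_\Gamma$ and $\mathrm{Ter}_\Gamma$ are unchanged.

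Let $\bar a$ be the largest power of $p$ dividing $a$, and let $\mathrm{Fr}_a:\tilde C\to\tilde C^{(\bar a)}$ be the relative Frobenius of degree $\bar a$. It is a finite flat universal homeomorphism, and $\mathrm{Fr}_a^*(\mathrm{Fr}_a(q))=\bar a\,q$ for every section $q$.

Modify the moduli problem $\mathcal M^{\rm lab}_\Gamma$ as follows. For each unmarked branch $b$, replace the section $q_b$ of $\tilde C$ by a section $y_b$ of the target of $\mathrm{Fr}_{c(b)}$. Incidence and disjointness conditions now refer to the preimage of $y_b$. Let $\mathcal M_\Gamma^{\rm tw}$ be the quotient of the resulting stack by $\mathrm{Aut}(\Gamma)$. Setting $y_b=\mathrm{Fr}_{c(b)}(q_b)$ defines a finite flat universal homeomorphism $\mathcal M_\Gamma\to\mathcal M_\Gamma^{\rm tw}$.

**Theorem 7.1.** *The curves of type $\Gamma$ are the points of a locally closed substack of $\mathscr E_{g,n}\otimes\mathbb F_p$ which is an fppf fiber bundle over $\mathcal M_\Gamma^{\rm tw}$ with fiber $\mathrm{Ter}_\Gamma$. If $p$ divides the conductance of no unmarked branch, for instance if $p>2g$, then $\mathcal M_\Gamma^{\rm tw}=\mathcal M_\Gamma$ and the bundle is étale locally trivial.*

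*Proof.* Consider the map
$$
\prod_a\mathrm{Hilb}^{m_a}_{\tilde C^{(\bar a)}/T}\to\mathrm{Hilb}_{\tilde C/T},\qquad (Y_a)\mapsto\sum_a(a/\bar a)\,\mathrm{Fr}_a^*Y_a.
$$
Let $\mathcal Q^{\rm tw}$ be the open locus where the image divisor has $\sum m_a$ distinct geometric points. The proof of Lemma 4.2 shows that the map is a weak immersion on $\mathcal Q^{\rm tw}$.

Moving one point of $Y_a$ to first order changes the local equation $t^a$ into
$$
(t^{\bar a}-\alpha\epsilon)^{a/\bar a}=t^a-(a/\bar a)\,\alpha\epsilon\,t^{a-\bar a}.
$$
This is a nontrivial deformation of the divisor when $\alpha\ne0$. The points are disjoint, so the map is unramified, and hence an immersion.

Now impose the following locally closed conditions on a curve in the stratum of (F1) determined by $\Gamma$, with sections $p_i$ of $\tilde C$:

1. $Z$ lies in $\mathcal Q^{\rm tw}$;
2. $p_i=p_j$ if $\mu(i)=\mu(j)$, and otherwise they are disjoint;
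3. $p_i$ avoids $Z$ if $\mu(i)\in D$, and it factors through $\mathrm{Fr}_a^*Y_a$ if $\mu(i)$ is a branch of conductance $a$.

Locally in the fppf topology, the $Y_a$ split into Frobenius images of sections $q_j$ of $\tilde C$, and then $Z=\sum c_jq_j$. So the proof of Lemma 4.3 shows that the type is locally constant. Our stratum is the open and closed locus of type $\Gamma$.

As in Theorem 4.5, the labelings of the $Y_a$ by sections $y_b$ form an $\mathrm{Aut}(\Gamma)$-torsor over the stratum. For a marked branch $b=\mu(i)$, condition 3 says that $y_b=\mathrm{Fr}_{c(b)}(p_i)$, and we set $q_b=p_i$. This defines the map to $\mathcal M_\Gamma^{\rm tw}$.

Pull it back along the fppf cover $\mathcal M^{\rm lab}_\Gamma\to\mathcal M_\Gamma^{\rm tw}$. Then $Z=\sum c(b)q_b$, and by (F2) and (2) the pullback is Zariski locally a product with $\mathrm{Ter}_\Gamma$. Under the last hypothesis nothing is twisted and the cover is étale. That hypothesis holds for $p>2g$ by Lemma 3.2. ∎

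**Example 7.2.** Let $L=\mathbb F_p(z)$, and pinch $\mathbb P^1_L$ using the subring $L+(t^p-z)L[t]$ of $L[t]$. The result is an equinormalized curve of genus $p-1$ with one branch, of conductance $p$.

Since $\mathrm{Spec}\,L$ is reduced, this curve lies in its stratum for any choice of stack structure. But its branch point $t^p=z$ is not $L$-rational. So the pointed normalization does not define a morphism from the stratum to $\mathcal M_\Gamma=\mathcal M_{0,1}$.

This completes the proof of Theorem IV.

## 8. Some computations

**Example 8.1.** An unmarked singular vertex contributes the following primes to $N_\Gamma$.

| Sample singularity | Genus | Conductances | $r(b)$ | Primes |
|---|---|---|---|---|
| node | 0 | $(1,1)$ | 0 | none |
| cusp | 1 | $(2)$ | 1 | 2, 3 |
| tacnode | 1 | $(2,2)$ | 0 | 2 |
| $k[[t^3,t^4,t^5]]$ | 2 | $(3)$ | 0 | 3 |
| ramphoid cusp | 2 | $(4)$ | 1 | 2, 5 |
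| $k[[t^3,t^4]]$ | 3 | $(6)$ | 2 | 2, 3, 7 |
| $k[[t^4,t^5,t^6]]$ | 4 | $(8)$ | 3 | 2, 3, 5, 11 |

The first row recovers the strata of $\overline{\mathcal M}_{g,n}$ over $\mathbb Z$. The last row gives the first case, $g=4$ and $p=11$, that separates the bounds of Theorems II and III.

**Example 8.2.** Passing to reduced structures is not a substitute for the refinement of Section 6. Suppose $2g+1<p\le 7g/3-1$, for instance $(g,p)=(13,29)$. Put $r=p-2g$, so that $3(r+1)\le g$. In $\mathbb F_p[z][t]/(t^{2g})$, consider the $\mathbb F_p[z]$-span of
$$
1,\qquad t^j+jz\,t^{j-r-1}\quad(g\le j\le g+r),\qquad t^j\quad(g+r<j\le2g-2).
$$
A product of two nonconstant generators has order at least $2(g-r-1)\ge g+r+1$. Its coefficient of $t^{2g-1}$ is either zero or $(i+j)z$ with $i+j=p$, which is again zero. So the span is a subalgebra of corank $g$, and no fiber contains $t^{2g-1}$.

Pinching $\mathbb P^1$ gives a map $\mathbb A^1_{\mathbb F_p}\to\mathscr E_\Gamma$, which factors through $(\mathscr E_\Gamma\otimes\mathbb F_p)_{\rm red}$. Modulo $z^2$, the family is obtained from its central fiber by applying $1+z\,t^{-r}d/dt$, and this vector field is regular away from $t=0$. Its tangent vector at $z=0$ is therefore a nonzero element of $\Theta_x$. So the reduced stack is also ramified over $\mathcal U_g$.

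We have not determined the exact set of primes for which the unrefined reduced stacks are immersed.

## Index of notation

| Symbol | Meaning | Defined in |
|---|---|---|
| $\mathcal U_{g,n}$, $\mathscr E_{g,n}$ | reduced curves, equinormalized curves | 1.1, 1.2 |
| $\delta'(s)$, $r(b)$, $N_\Gamma$ | numerical invariants of a type | §1 |
| $Z$, $W$ | conductor subschemes of $\tilde C$ and $C$ | (F1) |
| $\mathscr E_\Gamma$, $\mathcal M_\Gamma$, $F_\Gamma$ | bundle, base and fiber | §4 |
| $\Theta_x$, $V_b$, $e(b)$ | tangent space to a fiber and its local data | §5.1 |
| $\mathscr E_{\Gamma,\rho}$ | refined stratum | §6.1 |
| $\mathcal M_\Gamma^{\rm tw}$ | twisted base | §7 |
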